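\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\reg{\operatorname{reg}}
\def\reltype{\operatorname{reltype}}
\def\Deg{\operatorname{Deg}}
\def\coker{\operatorname{coker}}
\def\Spec{\operatorname{Spec}}
\def\To{\longrightarrow}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\PP{{\mathfrak P}}
\def\QQ{{\mathfrak Q}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}

\begin{document}
\title{Uniform bounds for\\ integrally closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Rees algebras and Rees modules of the integrally closed ideals of a reduced excellent ring of dimension two have uniformly bounded Castelnuovo-Mumford regularity. This yields a uniform bound for the relation type of these ideals and the strong uniform Artin-Rees property. Both consequences fail in every excellent ring of higher dimension.
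\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a standard graded algebra over a Noetherian ring and $N$ a finitely generated graded $R$-module. The Castelnuovo-Mumford regularity $\reg(N)$ is the least integer $s$ such that $H^i_{R_+}(N)_n=0$ whenever $n+i>s$. The module $N$ is generated in degrees at most $\reg(N)$ \cite[Theorem 15.3.1]{BS}.\smallskip

For an ideal $I$ of a Noetherian ring $A$ and a finitely generated $A$-module $M$ we write $R_I(M)=\oplus_{n\ge0}I^nM$. The Rees algebra $R_I(A)$ and the associated graded ring $G_I(A)$ have the same regularity, and the relation type $\reltype(I)$ exceeds this number by at most one \cite{Oo}, \cite{Tr}. The regularity of Rees modules also controls, for a submodule $N\subseteq M$, the least integer $s$ such that
$$I^nM\cap N=I^{n-s}(I^sM\cap N)\quad\text{for all } n\ge s. \eqno{(*)}$$
A class of ideals has the {\it strong uniform Artin-Rees property} if for each pair $N\subseteq M$ one integer $s$ serves all ideals of the class.\smallskip

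The weaker inclusion $I^nM\cap N\subseteq I^{n-s}N$ holds uniformly for all ideals of an excellent ring of finite dimension \cite{H}, \cite{MMRS}. The equality $(*)$ is more delicate. It holds uniformly for the maximal ideals of an excellent ring \cite{DO}, for principal ideals \cite{OC}, and for all ideals of an excellent ring of dimension one \cite{P}, but not for all ideals in dimension two \cite{St} (see also \cite{W1}). In fact, Planas-Vilanova \cite{P} proved that the relation type is bounded on all ideals of an excellent ring exactly when the dimension is at most one. Huneke asked for classes of ideals on which such bounds survive (see the introduction of \cite{P}). One such class consists of the parameter ideals of a generalized Cohen-Macaulay ring, whose relation type was bounded by Wang \cite{W2} and whose regularity was bounded by Linh and Trung \cite{LT}.\smallskip

In this paper we settle the question for the integrally closed ideals of a reduced excellent ring $A$. We prove that the following conditions are equivalent:
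\begin{itemize}
\item $\dim A\le2$,
\item for each $M$, the numbers $\reg(R_I(M))$ are bounded on integrally closed ideals,
\item the relation type is bounded on integrally closed ideals,
\item the integrally closed ideals have the strong uniform Artin-Rees property.
\end{itemize}
The ring need not be local, normal or Cohen-Macaulay, and the ideals may have any height. In particular, the bounds cover all radical ideals.\smallskip

The bounds are explicit. If $(A,\mm)$ is a reduced excellent local ring of dimension at most two with normalization $B$, we put
$$g(A)=p_g(A)+e(B/A)+\ell(H^0_\mm(B/A)),$$
where $p_g(A)$ is the geometric genus and $e$ is the multiplicity in dimension one. Then every proper integrally closed ideal $I$ satisfies
\begin{align*}
r(I)&\le g(A)+1,\\
\reg(G_I(A))&\le (g(A)+1)^2,
\end{align*}
where $r(I)$ is the reduction number. For $g(A)=0$ we recover the theorem of Lipman and Teissier that integrally closed ideals of a rational surface singularity have reduction number at most one \cite{LTe}. Arbitrary ideals obey the same bounds after a correction that depends only on the module $\overline I/I$.\smallskip

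For $\mm$-primary ideals of a normal domain, the first inequality follows from a bound of Rossi \cite{R} and the formulas of Okuma, Watanabe and Yoshida \cite{OWY}; see also \cite{ORWY}. Section 1 adapts their arguments. To pass to the regularity we use Mumford's method of hyperplane sections \cite{Mu}, as was done in \cite{RTV} and \cite{LT}. That method needs a bound for the length of a cohomology module. In our situation the relevant modules may be supported on a curve, and their lengths may be unbounded or infinite. The main observation is that on a projective line over a local ring the length can be replaced by the number of generators, and that this number has a uniform bound.\smallskip

In dimension three, O'Carroll and Planas-Vilanova \cite{OP} obtained counterexamples from prime ideals of space curves. We construct integrally closed $\mm$-primary ideals of arbitrarily large relation type and reduction number in every local ring of dimension at least three. It follows that, in an arbitrary Noetherian local ring, the reduction numbers of these ideals are bounded if and only if the dimension is at most two. We have not been able to decide whether their relation type is bounded in non-reduced rings of dimension two, and we do not treat the corresponding problem for parameter ideals.

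\section{Ideals in two-dimensional rings}

This section introduces the invariants that enter our bounds and estimates the reduction number. The ring $A$ is always Noetherian, and its modules are finitely generated.\smallskip

Let $(A,\mm,k)$ be a local ring and $A(u)=A[u]_{\mm A[u]}$. For a reduction $Q$ of an ideal $I$, let $r_Q(I)$ be the least $r$ with $I^{r+1}=QI^r$. To allow finite residue fields, we define $r(I)$ as the minimum of $r_Q(IA(u))$ over the minimal reductions $Q$ of $IA(u)$.\smallskip

We denote by $\mu(N)$ the minimal number of generators of an $A$-module $N$. If $\dim N\le1$, we set
\begin{align*}
\rho(N)&=\sup\{\mu(N')\mid N'\subseteq N\},\\
\Deg(N)&=e(N)+\ell(H^0_\mm(N)),
\end{align*}
where $e(N)=0$ if $N$ has finite length. The finiteness of $\rho(N)$ is classical (see \cite{Sa}).

\begin{Lemma}\label{rho}
Let $N$ be an $A$-module with $\dim N\le1$ and $N'$ a submodule. Then\par
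{\rm (i)} $\max\{\rho(N'),\rho(N/N')\}\le\rho(N)\le\rho(N')+\rho(N/N')$,\par
{\rm (ii)} $\rho(N)\le\Deg(N)\le\Deg(N')+\Deg(N/N')$,\par
{\rm (iii)} $I^{\Deg(N)}H^0_I(N)=0$ for every proper ideal $I$.
\end{Lemma}

\begin{proof}
(i) is immediate from the definition. A nonzero submodule $U$ of $N/H^0_\mm(N)$ is Cohen-Macaulay of dimension one, so $\mu(U)\le e(U)\le e(N)$. Together with (i) this gives the first inequality of (ii). The second holds because $e$ is additive and $H^0_\mm$ is left exact. For (iii), let $\pp\ne\mm$ be in the support of $H^0_I(N)$. Then $I\subseteq\pp$ and $\ell(N_\pp)\le e(N)$. Hence $I^{e(N)}H^0_I(N)\subseteq H^0_\mm(N)$, and the claim follows.
\end{proof}

For the rest of this section let $A$ be reduced and excellent with $\dim A\le2$. Its normalization $B$ is a finite $A$-module and a product of normal domains. By Lipman \cite{L1}, \cite{L2}, there is a desingularization $Z\to\Spec B$, and the length
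$$p_g(A)=\ell_A(H^1(Z,\cO_Z))$$
is finite and independent of $Z$. Let $I$ be a proper ideal with integral closure $\overline I$. The modules $B/A$ and $\overline I/I$ vanish at the minimal primes of $A$, so they have dimension at most one. We define
$$g(A)=p_g(A)+\Deg(B/A),\qquad g(I)=g(A)+\Deg(\overline I/I).$$
Normalization, integral closure and desingularization commute with the extension $A\to A(u)$, which therefore preserves these numbers. After this extension $I$ has a reduction generated by two elements, some of which may be zero.\smallskip

We denote by $J_n$ the integral closure of $I^nB$ in $B$. The computation in the next proof is taken from \cite[Section 2]{OWY}.

\begin{Lemma}\label{genus}
If $Q=(x,y)$ is a reduction of $I$, then
$$\rho(J_1/I)+\sum_{n\ge1}\ell(J_{n+1}/QJ_n)\le g(I).$$
\end{Lemma}

\begin{proof}
Since $J_1\cap A=\overline I$, the module $J_1/\overline I$ embeds in $B/A$. By Lemma \ref{rho},
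$$\rho(J_1/I)\le\Deg(B/A)+\Deg(\overline I/I).$$
It remains to bound the sum by $p_g(A)$. This can be done on each factor of $B$, so we may assume that $B$ is a domain and $IB\ne0$.

Let $V\to\Spec B$ be the normalized blow-up of $IB$ and $\cL=I\cO_V$. The invertible sheaf $\cL$ is ample and generated by $x,y$, and $J_n=H^0(V,\cL^n)$. The morphism is an isomorphism outside the closed points, and its fibers have dimension at most one. Thus $H^2(V,\cL^n)=0$, and $h_n=\ell_A(H^1(V,\cL^n))$ is finite and vanishes for $n\gg0$. The Koszul sequence
$$0\To\cL^{n-1}\To\cL^n\oplus\cL^n\To\cL^{n+1}\To0$$
gives $\ell(J_{n+1}/QJ_n)=h_{n-1}-2h_n+h_{n+1}$. The sum of these numbers over $n\ge1$ is $h_0-h_1\le h_0$. We may choose $Z$ to dominate $V$. As $V$ is normal, the Leray spectral sequence embeds $H^1(V,\cO_V)$ in $H^1(Z,\cO_Z)$, which completes the proof.
\end{proof}

We now apply the determinant argument of Rossi \cite{R}.

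\begin{Theorem}\label{reduction}
Let $A$ be a reduced excellent local ring with $\dim A\le2$, and let $Q=(x,y)$ be a reduction of a proper ideal $I$. Then $r_Q(I)\le g(I)+1$.
\end{Theorem}

\begin{proof}
Consider the graded $A[It]$-module $N=\oplus_{n\ge1}J_n/I^n$. By Lemma \ref{genus} there is a least integer $m\ge1$ with $I^{m+1}\subseteq QJ_m$. The graded pieces of $N/(Qt)N$ are $J_1/I$ and $J_{n+1}/(QJ_n+I^{n+1})$, $n\ge1$. For $1\le n<m$ the latter is a proper quotient of $J_{n+1}/QJ_n$. Hence $N$ is generated over $A[Qt]$ by homogeneous elements $w_1,\dots,w_s$ with
$$s\le g(I)-m+1.$$
It suffices to show that $I^{s+m+1}=QI^{s+m}$. This is clear if $s=0$, since then $J_m=I^m$.

Let $s\ge1$ and $a_1,\dots,a_s\in I$. Write $(a_it)w_i=\sum_jf_{ij}w_j$, where $f_{ij}\in A[Qt]$ is homogeneous of degree $\deg w_i+1-\deg w_j$. The determinant of $(a_it\delta_{ij}-f_{ij})$ annihilates $N$ and has the form $(a_1\cdots a_s-q)t^s$ with $q\in QI^{s-1}$. So $(a_1\cdots a_s-q)J_m\subseteq I^{s+m}$, and
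$$(a_1\cdots a_s-q)I^{m+1}\subseteq(a_1\cdots a_s-q)QJ_m\subseteq QI^{s+m}.$$
This shows that $a_1\cdots a_sI^{m+1}\subseteq QI^{s+m}$, as required.
\end{proof}

The bound is attained for every positive value of the genus.\medskip

\noindent{\it Example.}
Let $C$ be a smooth complex projective curve of genus $g\ge1$. A general line bundle $\mathcal N$ of degree $g+2$ has a three-dimensional space of sections, which maps $C$ birationally onto a plane curve of degree $g+2$. Choose a reduced effective divisor $D$ such that $\cL=\mathcal N(D)$ has degree at least $2g+1$. Let $A$ be the local ring at the vertex of $\oplus_{n\ge0}H^0(C,\cL^n)$. It is normal, and $g(A)=\sum_{n\ge0}h^1(\cL^n)=g$.

Put $W=H^0(C,\cL(-D))$ and $I=(W)+\mm^2$. The linear part of an element of $\overline I$ vanishes on $D$, so $I$ is integrally closed. The fiber ring of $I$ maps onto $\mathbb C[W]$, the coordinate ring of the plane curve, whose reduction number is $g+1$. Therefore $r(I)=g(A)+1$.

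\section{Uniform bounds for Rees modules}

Let $(A,\mm,k)$ be a local ring and $T=A[X,Y]$. For a finitely generated graded $T$-module $N$ we abbreviate $H^i_{T_+}(N)$ to $H^i(N)$. Mumford's argument \cite[Lecture 14]{Mu} rests on the fact that the length of $H^1(N)_n$ eventually decreases strictly. We begin with the analogous fact for the number of generators.

\begin{Lemma}\label{Mumford}
Let $N$ be a finitely generated graded $T$-module generated in degrees at most $m+1$. Then $H^2(N)_n=0$ for $n\ge m$, and
$$H^1(N)_n=0\quad\text{for } n\ge m+\mu(H^1(N)_m).$$
\end{Lemma}

\begin{proof}
Take an exact sequence $0\to K\to F\to N\to0$ with $F$ free and generated in degrees at most $m+1$. We have $H^1(F)=0$, and $H^2(F)_n=0$ for $n\ge m$. The functor $H^2$ is right exact. For $n\ge m$ it follows that $H^2(N)_n=0$ and
$$H^1(N)_n\otimes_Ak\cong H^2(K)_n\otimes_Ak\cong H^2(K/\mm K)_n.$$
The sheaf on $\mathbb P^1_k$ defined by $K/\mm K$ is a direct sum of a torsion sheaf and of line bundles $\cO(b_j)$. Thus, for $n\ge m$,
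$$\mu(H^1(N)_n)=\sum_j\max\{0,-b_j-n-1\}.$$
The right side drops by at least one at each step until it reaches zero.
\end{proof}

Now let $A$ be reduced and excellent with $\dim A\le2$, and let $M$ be an $A$-module. The total quotient ring of $A$ is a product of fields. Hence there is an $A$-linear map $\varphi:M\to P$ to a finitely generated projective $B$-module which is bijective at the minimal primes of $A$. Its kernel and cokernel have dimension at most one. We fix $\varphi$ so that
$$\delta(M)=2\Deg(\ker\varphi)+\Deg(\coker\varphi)$$
is as small as possible.\smallskip

In the next two lemmas $k$ is infinite and $Q=(x,y)$ is a reduction of a proper ideal $I$. We let $X,Y$ act on Rees modules as $xt,yt$. Then $R_I(M)$ is finitely generated over $T$, and its local cohomology is the same over $T$ as over $R_I(A)$.

For a finitely generated graded $T$-module $N$ let $\Gamma(N)_n=H^0(\mathbb P^1_A,\widetilde N(n))$. The functor $\Gamma$ is left exact, and there is an exact sequence
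$$0\To H^0(N)\To N\To\Gamma(N)\To H^1(N)\To0.$$
A linear form $z$ is {\it filter-regular} on $N$ if $0:_Nz$ vanishes in large degrees. Such a form is injective on $\Gamma(N)$. Since $k$ is infinite, a linear change of variables makes $X$ filter-regular on any finitely many given modules.

\begin{Lemma}\label{zero}
$\rho(H^1(R_I(M))_0)\le\Deg(\ker\varphi)+\Deg(\coker\varphi)$.
\end{Lemma}

\begin{proof}
Let $K=\oplus_{n\ge0}(I^nM\cap\ker\varphi)$ be the kernel of $R_I(M)\to R_I(P)$. For $n\gg0$, a power of a filter-regular linear form embeds $\Gamma(K)_0$ in $\Gamma(K)_n=K_n\subseteq\ker\varphi$. So $\rho(\Gamma(K)_0)\le\Deg(\ker\varphi)$.

Let $B'$ be one of the domains whose product is $B$. Then $\Gamma(R_I(B'))_0$ is the ring of global functions on the blow-up of $IB'$. It is zero if $IB'=0$. Otherwise it is a finite birational extension of $B'$, hence equal to $B'$. As $P$ is a summand of a direct sum of such domains, the map $P\to\Gamma(R_I(P))_0$ is surjective.

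Finally, $H^1(R_I(M))_0$ is the cokernel of $M\to\Gamma(R_I(M))_0$. The exact sequence
$$0\To\Gamma(K)_0\To\Gamma(R_I(M))_0\To\Gamma(R_I(P))_0$$
shows that this cokernel, taken modulo the image of $\Gamma(K)_0$, is a subquotient of $\coker\varphi$. Now apply Lemma \ref{rho}.
\end{proof}

\begin{Lemma}\label{step}
For all $n\ge1$,
$$\rho(H^1(R_I(M))_n)\le\rho(H^1(R_I(M))_{n-1})+\mu(M)g(I).$$
\end{Lemma}

\begin{proof}
Put $R=R_I(M)$ and consider the exact sequence $0\to S\to E\to N\to0$ of graded $T$-modules, where
$$S=\bigoplus_{j\ge1}I^j/Q^{j-1}I,\qquad E=\bigoplus_{j\ge1}J_j/Q^{j-1}I,\qquad N=\bigoplus_{j\ge1}J_j/I^j.$$
They are finitely generated by Lemma \ref{genus}. We may assume that $X$ is filter-regular on $R$ and on $N$. Multiplication by $X$ then gives an exact sequence
$$H^1(R)_{n-1}\To H^1(R)_n\To H^1(R/XR)_n.$$
So it is enough to show that $\rho(H^1(R/XR)_n)\le\mu(M)g(I)$.

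For a graded $T$-module $U$ put $U'=U/(X,Y-1)U$. Every graded piece of the localization $(U/XU)_Y$ is isomorphic to $U'$. Consequently, $H^1(R/XR)_n$ is the quotient of $R'$ by the image of $R_n$. This image contains the images of $R_0$ and $R_1$ because $n\ge1$. The module
$$R/T(R_0+R_1)=\bigoplus_{j\ge1}I^jM/Q^{j-1}IM$$
is a quotient of $S^{\oplus\mu(M)}$. Hence $H^1(R/XR)_n$ is a quotient of $(S')^{\oplus\mu(M)}$.

Since $X$ is a non-zerodivisor on $N_Y$, the map $S'\to E'$ is injective. The images of $E_1,E_2,\dots$ form a finite increasing filtration of $E'$ whose $j$-th factor is a quotient of $(E/T_+E)_j$. This last module is $J_1/I$ for $j=1$ and $J_j/QJ_{j-1}$ for $j\ge2$. By Lemmas \ref{rho} and \ref{genus} we get $\rho(S')\le\rho(E')\le g(I)$, and the assertion follows.
\end{proof}

These estimates combine to give our main bound.

\begin{Theorem}\label{main}
Let $A$ be a reduced excellent local ring with $\dim A\le2$. For every $A$-module $M$ and every proper ideal $I$,
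$$\reg(R_I(M))\le\mu(M)g(I)^2+g(I)+\delta(M)+1.$$
\end{Theorem}

\begin{proof}
The extension $A\to A(u)$ preserves the left side and does not increase the right side. So we may assume that $k$ is infinite and choose a reduction $Q=(x,y)$ of $I$. Put $R=R_I(M)$, $g=g(I)$ and
$$b=\mu(M)g^2+g+\Deg(\ker\varphi)+\Deg(\coker\varphi).$$
By Theorem \ref{reduction}, the $T$-module $R$ is generated in degrees at most $g+1$. By Lemmas \ref{zero} and \ref{step}, we have $\mu(H^1(R)_g)\le b-g$. Lemma \ref{Mumford} with $m=g$ now gives
$$H^1(R)_n=H^2(R)_n=0\quad\text{for } n\ge b.$$

It remains to deal with $L=H^0(R)$. Map a free $T$-module $F$ generated in degrees at most $g+1$ onto $R$, and let $K$ be the kernel of $F\to R/L$. Then $H^0(K)=H^1(K)=0$. The exact sequence
$$H^1(R)_n\To H^2(K)_n\To H^2(F)_n$$
shows that $H^2(K)_n=0$ for $n\ge b$. Thus $\reg(K)\le b+1$. Since $L$ is the image of $K$, it is generated in degrees at most $b+1$, so that
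$$L_n=Q^{n-b-1}L_{b+1}\quad\text{for } n\ge b+1.$$

We have $IP\cap H^0_I(P)=0$, as one checks on each factor of $B$. The module $L_{b+1}\subseteq IM\cap H^0_I(M)$ is therefore contained in $H^0_I(\ker\varphi)$. By Lemma \ref{rho}(iii), $L_n=0$ for $n>b+\Deg(\ker\varphi)$. Altogether, $\reg(R)\le b+\Deg(\ker\varphi)+1$, which is the stated bound.
\end{proof}

For $M=A$, the inclusion $A\subseteq B$ shows that $\delta(A)\le g(A)$. This gives the following bounds, which we do not claim to be optimal.

\begin{Corollary}
Let $A$ be a reduced excellent local ring with $\dim A\le2$. For every proper integrally closed ideal $I$,
\begin{align*}
\reg(G_I(A))&\le(g(A)+1)^2,\\
\reltype(I)&\le(g(A)+1)^2+1.
\end{align*}
\end{Corollary}

Because the bound of Theorem \ref{main} is explicit, it extends to rings that are not local.

\begin{Corollary}\label{global}
Let $A$ be a reduced excellent ring with $\dim A\le2$, and let $N\subseteq M$ be $A$-modules. There is an integer $s$ such that, for all integrally closed ideals $I$, we have $\reg(R_I(M))\le s$ and
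$$I^nM\cap N=I^{n-s}(I^sM\cap N)\quad\text{for all } n\ge s.$$
\end{Corollary}

\begin{proof}
The regularity can be computed locally at the maximal ideals $\mm$ of $A$, and it is at most zero at those that do not contain $I$. As $I_\mm$ is integrally closed, the first claim reduces to bounding $g(A_\mm)$ and $\delta(M_\mm)$ independently of $\mm$.

For a desingularization $Z$ of $\Spec A$, the module $H^1(Z,\cO_Z)$ has finite length, and this length bounds every $p_g(A_\mm)$. The normalization $B$ and a map $\varphi:M\to P$ as above exist globally. So we only need that $\Deg(U_\mm)$ is bounded for a fixed module $U$ of dimension at most one. By Lemma \ref{rho}(ii) and a prime filtration we may take $U=A/\pp$. This excellent domain is regular at all but finitely many maximal ideals, and $\Deg(U_\mm)=1$ at the regular ones. The first claim follows.

The module $\oplus_{n\ge0}(I^nM\cap N)$ is the kernel of the surjection $R_I(M)\to R_I(M/N)$. Its regularity is at most $\max\{\reg(R_I(M)),\reg(R_I(M/N))+1\}$. By the first claim it is generated in uniformly bounded degrees, which is the second claim.
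\end{proof}

\section{Rings of higher dimension}

We turn to the converse. Let $(A,\mm,k)$ be a local ring of dimension $d\ge3$ and $Q=(x_1,\dots,x_d)$ a parameter ideal. Our examples are integral closures of ideals generated by forms in $x_1,\dots,x_d$. We control these closures by taking norms.\smallskip

The ring $S=A[Qt]/\mm A[Qt]$ is the polynomial ring $k[X_1,\dots,X_d]$. The algebra $\cA=\oplus_{n\ge0}\overline{Q^n}t^n$ is integral over $A[Qt]$. Choose a prime $\PP$ of $\cA$ lying over $\mm A[Qt]$. It is homogeneous by incomparability, so $E=\cA/\PP$ is a graded domain integral over $S$. Let $K\subseteq L$ be the fields of homogeneous fractions of degree zero of $S$ and $E$. We claim that
$$c=[L:K]$$
is finite. Indeed, $\PP$ contains $\pp A[t]\cap\cA$ for some minimal prime $\pp$ of $A$, and $\cA/(\pp A[t]\cap\cA)$ is an integral birational extension of $(A/\pp)[Qt]$. By \cite[(33.10)]{N}, the residue field extensions in the normalization of a Noetherian domain are finite.\smallskip

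Given $y_1,\dots,y_m\in Q^n$ with $n\ge1$, we consider the integrally closed $\mm$-primary ideal
$$I=\overline{(y_1,\dots,y_m)+Q^{n+1}}. \eqno{(1)}$$
The maps $I^j\subseteq\overline{Q^{nj}}\to E_{nj}$ define a homomorphism $\pi:R_I(A)\to E$ that kills $\mm R_I(A)$. Its image is $k[W]$, where $W=\pi(I)\subseteq E_n$. We regrade $k[W]$ so that $W$ has degree one. Put $C=k[\pi(y_1),\dots,\pi(y_m)]\subseteq S$. Since $Q^{n+1}\subseteq\mm Q^n$ maps to zero in $E_n$, the algebra $k[W]$ is finite over $C$.

\begin{Lemma}\label{norm}
Assume that $C$ is normal and that $K$ is its field of homogeneous fractions of degree zero. Let $0\ne z\in C_1$ and $0\ne f\in k[W]_s$. Then $z^{cs}N_{L/K}(f/z^s)$ is a nonzero element of $C_{cs}$, and it is divisible by $f$ in $k[W]$.
\end{Lemma}

\begin{proof}
This element is the norm of $f$ from $L(z)$ to the quotient field $K(z)$ of $C$. Since $f$ is integral over the normal domain $C$, its characteristic polynomial has coefficients in $C$. The norm is the constant term up to sign, so it lies in $C\cap fk[W]$. It has degree $cs$ because it belongs to $Kz^{cs}$.
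\end{proof}

The ideals in the next proof resemble an example of Huckaba and Huneke \cite{HH}.

\begin{Theorem}\label{unbounded}
Let $A$ be a local ring with $\dim A\ge3$. For every $s\ge1$ there is an integrally closed $\mm$-primary ideal $I$ with $\reltype(I)>s$ and $r(I)>s$.
\end{Theorem}

\begin{proof}
Put $u_i=X_i/X_d$. Let $(O,\nn)$ be the local ring of $k[u_1,\dots,u_{d-1}]$ at the origin, and $O'$ its integral closure in $L$. Then $O'$ is finite over $O$, so $w=\dim_k(O'/\nn^{c+2}O')$ is finite.

Let $n>c^2+1$ be such that $n-1\ne0$ in $k$, and set
$$G=X_1^{n-1}+X_2^{n-1}+X_d^{n-1},\qquad H=X_1^{c+1}X_d^{n-c-1}.$$
Let $I$ be the ideal (1) defined by $G(x)x_1,\dots,G(x)x_d,H(x)$. Then
$$C=k[GX_1,\dots,GX_d,H]\cong k[Y_1,\dots,Y_d,Z]/(ZG(Y)-H(Y)),$$
because $\dim C=d$ and the displayed relation is irreducible. Thus $C$ has multiplicity $n$. Its field of degree zero fractions contains the $u_i$ and so equals $K$.

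We check that $C$ is normal. By the Jacobian criterion, a height one prime at which $C$ is singular contains $G(Y)$, $H(Y)$ and all $Z\partial_iG(Y)-\partial_iH(Y)$. Being minimal over $(G(Y),H(Y))$, it is generated by a height two prime of $k[Y_1,\dots,Y_d]$. The latter must contain all $\partial_iG(Y)$, hence $Y_1,Y_2,Y_d$, which is impossible. So the hypersurface $C$ is regular in codimension one and therefore normal.

Next we show that $\dim_kW\le w$. Put $z=GX_d$ and let $0\ne f\in W$. The element $f/X_d^n$ is integral over $O$, and $z/X_d^n$ is a unit of $O$. Hence $f/z\in O'$. By Lemma \ref{norm},
$$N_{L/K}(f/z)=\Phi(u_1,\dots,u_{d-1},H/z)$$
for a nonzero polynomial $\Phi$ over $k$ of total degree at most $c$. Now
$$H/z=u_1^{c+1}/(1+u_1^{n-1}+u_2^{n-1})\equiv u_1^{c+1}\mod\nn^{n+c}.$$
Substituting $u_1^{c+1}$ for the last variable sends distinct monomials of $\Phi$ to distinct monomials of degree at most $c(c+1)<n+c$. Therefore $N_{L/K}(f/z)$ has $\nn$-adic order at most $c(c+1)$. If $f/z$ were in $\nn^{c+2}O'$, an extension of the order valuation to the algebraic closure of $K$ would be at least $c+2$ on every conjugate of $f/z$. The norm would then have order at least $c(c+2)$. So $f\mapsto f/z$ embeds $W$ in $O'/\nn^{c+2}O'$, as claimed.

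Let $F$ be the quotient of the fiber ring $R_I(A)/\mm R_I(A)$ by the ideal generated by the linear forms killed by $\pi$. Then $F_1=W$, $\dim F\le d$, and $F$ maps onto $k[W]$, which is finite over $C$. Thus $\dim F=d$, and $F$ has multiplicity at least $n$.

If $\reltype(I)\le s$, then $F$ is defined by forms of degree at most $s$ in at most $w$ variables, and B\'ezout's theorem gives $n\le s^w$. If $r(I)\le s$, then $F\otimes_kk(u)$ is generated in degrees at most $s$ over a subring generated by $d$ linear forms, whence $n\le\binom{w+s}{s}$. Since $w$ does not depend on $n$, both cases are excluded when $n$ is large.
\end{proof}

A different choice of the $y_i$ violates the Artin-Rees equality for one fixed principal ideal.

\begin{Theorem}\label{AR}
Let $A$ be an excellent local domain with a system of parameters $x_1,\dots,x_d$, $d\ge3$, and put $N=(x_2-x_d)$. For every $s\ge1$ there are an integrally closed $\mm$-primary ideal $I$ and an integer $m>s$ such that
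$$I^m\cap N\ne I^{m-s}(I^s\cap N).$$
\end{Theorem}

\begin{proof}
We first make a special choice of $\PP$. The image of $\cA$ in $(A/N)[t]$ is integral over $(A/N)[Qt]$, whose fiber ring is $S/(X_2-X_d)$. So there is a prime $\QQ\supseteq NA[t]\cap\cA$ of $\cA$ lying over the ideal $(\mm,(x_2-x_d)t)$ of $A[Qt]$. Let $\PP\subseteq\QQ$ be a minimal prime of $Q\cA$. As $A$ is an excellent domain, $\cA$ is a catenary Noetherian graded domain of dimension $d+1$. Since $x_dt\notin\QQ$, the ideal $Q\cA_\QQ$ is principal. Hence $\PP$ has height one, $\dim\cA/\PP=d$, and $\PP$ lies over $\mm A[Qt]$. We use this $\PP$ to define $E$ and $c$.

Let $n>cs+1$, and let $I$ be the ideal (1) defined by
$$y_2=x_1^{n-1}x_2,\qquad y_i=x_ix_d^{n-1}\quad(1\le i\le d,\ i\ne2).$$
Put $Y_i=\pi(y_i)$. The ratios $Y_i/Y_d$ generate $K$. So $C=k[Y_1,\dots,Y_d]$ is a polynomial ring, and Lemma \ref{norm} applies. The element
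$$y_1^{n-1}-y_2y_d^{n-2}=x_1^{n-1}x_d^{n(n-2)}(x_d-x_2)$$
belongs to $I^{n-1}\cap N$, and its image is the irreducible form $\Delta=Y_1^{n-1}-Y_2Y_d^{n-2}$. The $Y_i$ with $i\ne2$ remain algebraically independent modulo $X_2-X_d$. Hence
$$(\QQ/\PP)\cap C=(X_2-X_d)S\cap C=(\Delta).$$

Suppose that $I^{n-1}\cap N=I^{n-1-s}(I^s\cap N)$. Since $\Delta\ne0$, some element of $I^s\cap N$ has a nonzero image $f\in k[W]_s$. By the choice of $\QQ$ we have $f\in\QQ/\PP$. Lemma \ref{norm} then produces a nonzero form of degree $cs$ in $(\Delta)$. This is impossible because $cs<n-1$. So we may take $m=n-1$.
\end{proof}

We can now prove the characterization announced in the introduction.

\begin{Theorem}\label{characterization}
For a reduced excellent ring $A$ the following are equivalent:\par
{\rm (i)} $\dim A\le2$.\par
{\rm (ii)} For every $A$-module $M$, the numbers $\reg(R_I(M))$ are bounded as $I$ ranges over the integrally closed ideals.\par
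{\rm (iii)} The relation type of the integrally closed ideals of $A$ is bounded.\par
{\rm (iv)} The integrally closed ideals of $A$ have the strong uniform Artin-Rees property.
\end{Theorem}

\begin{proof}
By Corollary \ref{global}, (i) implies (ii) and (iv). The inequality $\reltype(I)\le\reg(R_I(A))+1$ shows that (ii) implies (iii).

Now assume that (i) fails. Choose a maximal ideal $\mm$ and a prime $\pp\subseteq\mm$ with $\dim(A/\pp)_\mm\ge3$. Every integrally closed ideal of $A_\mm$ or of $(A/\pp)_\mm$ is the extension of its preimage in $A$, and this preimage is integrally closed. Localization does not increase the relation type, so Theorem \ref{unbounded} for $A_\mm$ contradicts (iii). Localization also preserves $(*)$. If $x_1,\dots,x_d\in A$ give a system of parameters of $(A/\pp)_\mm$, then Theorem \ref{AR} contradicts (iv) for the pair $(x_2-x_d)(A/\pp)\subseteq A/\pp$.
\end{proof}

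For the reduction number, the ring need be neither reduced nor excellent.

\begin{Corollary}
The reduction numbers of the integrally closed $\mm$-primary ideals of a local ring $A$ are bounded if and only if $\dim A\le2$.
\end{Corollary}

\begin{proof}
In view of Theorem \ref{unbounded}, we only need to treat the case $\dim A\le2$. We may replace $A$ by the completion of $A(u)$, since $\mm$-primary ideals remain integrally closed under this faithfully flat extension. Let $\nn$ be the nilradical of $A$, with $\nn^j=0$, and put $s=g(A/\nn)+2$. An integrally closed ideal $I$ contains $\nn$, and $I/\nn$ is integrally closed. For a minimal reduction $Q$ of $I$, Theorem \ref{reduction} gives
$$I^s=QI^{s-1}+(\nn\cap I^s).$$
Taking $j$-th powers, we obtain $I^{js}=QI^{js-1}$.
\end{proof}

This argument shows that nilpotent elements do not affect the boundedness of the reduction number. To remove the word ``reduced'' from Theorem \ref{characterization} by our method, one would also need a substitute for Lemmas \ref{zero} and \ref{step}, both of which rely on the normalization.

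\end{document}
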